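\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[letterpaper,text={6.5in,9in},centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{hyp}{Hypothesis}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Exact dihedral rings and patches emerging from a Turing bifurcation}
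\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hill, Bramburger and Lloyd found localised dihedral rings near a Turing instability in Galerkin truncations of two-component reaction-diffusion systems, and asked whether such solutions exist for the full equations. We prove that they do, for all small values of the bifurcation parameter $\mu>0$ and every order of symmetry $m$ with $\mu^{-1/2}|\log\mu|\ll m\ll\mu^{-3/4}$. We also show that, for fixed $m$, no non-axisymmetric Galerkin ring describes an exact solution to its stated accuracy. For fixed $m$ we construct exact solutions of another kind: when $m$ is a multiple of six, localised patches with $m$-fold symmetry, including hexagon patches, exist for all small $\mu>0$. No variational structure is assumed.
\end{abstract}

\section{Introduction}

Rings of spots and patches of cells, surrounded by a featureless background, are seen in dryland vegetation, optical cavities and convection; see the review \cite{review}. Computations place many of these states on branches that leave the uniform state at a Turing instability \cite{LSAC}. Their emergence is well understood when they are axisymmetric, but the theory for dihedral patterns near onset has so far been approximate. In this paper we prove that dihedral rings and patches emerge as exact solutions.

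We study localised steady states of the two-component system
\begin{equation}\label{RD}
\bu_t=\mathbf{D}\Delta\bu-\mathbf{f}(\bu,\mu),\qquad x\in\R^2,\quad \bu\in\R^2,
\end{equation}
with $\mathbf{D}$ invertible. Through $\bu=(u,(1+\Delta)u)$ these include the steady states of the Swift--Hohenberg equation
\begin{equation}\label{SH}
u_t=-(1+\Delta)^2u-\mu u+\gamma u^2-u^3 .
\end{equation}

Axisymmetric spots and rings were constructed in \cite{LS,MS,Hill}, using the radial spatial dynamics of Scheel \cite{Scheel}. Hill, Bramburger and Lloyd extended this method to dihedral spots \cite{HBLspots} and rings \cite{HBL}, after truncating the angular Fourier series at a finite order $N$. Their interval of existence in $\mu$ shrinks as $N$ grows, and the passage to the full equation is the main question left open in \cite{HBL}. Formal amplitude equations are derived in \cite{HL}, and rings of high angular wavenumber (`daisies') have been computed on a disc \cite{VKU}. For \eqref{SH}, exact non-radial solutions \cite{CLN,BC} and a branch of hexagon patches \cite{XWX} have been obtained by computer-assisted proofs, at parameter values bounded away from onset. For the biharmonic Schr\"odinger equation with a power nonlinearity, Lenzmann and Weth \cite{LW} proved that ground states near the edge of the spectrum are non-radial. We know of no earlier existence result for non-radial localised solutions of a general system \eqref{RD} as $\mu\to0$.

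Our approach makes no truncation. We first reduce \eqref{RD} to a scalar equation for the Fourier modes near the critical circle, a step familiar from fully localised water waves \cite{BGW}. The main obstacle is then the quadratic resonance between three waves at $120^\circ$. A ring of high order sits near the turning point $r=m$ of the Bessel function $J_m$, where this resonance cannot occur, and there its profile is governed by the Ginzburg--Landau equation of \cite{HBL}. For fixed $m$ we use the resonance instead. It leads to a degenerate amplitude equation, whose fixed point index we compute in a cone of mixtures of Gaussians.

The hypotheses and theorems are stated in Section~\ref{sec:results}, and the reduction is carried out in Section~\ref{sec:red}. Sections~\ref{sec:ring}, \ref{sec:nogo} and \ref{sec:patch} prove the three theorems. Section~\ref{sec:disc} discusses what remains open.

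\section{Main Results}\label{sec:results}

We use the notation of \cite{HBL} and expand
\[
\mathbf{D}^{-1}\mathbf{f}(\bu,\mu)=\mathbf{M}_1\bu+\mu\mathbf{M}_2\bu+\bQ(\bu,\bu)+\mathbf{C}(\bu,\bu,\bu)+h.o.t.,
\]
where $\bQ$ and $\mathbf{C}$ are symmetric and multilinear.

\begin{hyp}[Turing instability]\label{H1}
The function $\mathbf{f}$ is $C^4$ and $\mathbf{f}(\mathbf{0},\mu)=\mathbf{0}$. There is a basis $\hat U_0,\hat U_1$ with $(\mathbf{M}_1+1)\hat U_0=\mathbf{0}$ and $(\mathbf{M}_1+1)\hat U_1=\hat U_0$. Writing $[\,\cdot\,]_0,[\,\cdot\,]_1$ for the components in this basis, $c_0:=-\frac14[\mathbf{M}_2\hat U_0]_1>0$.
\end{hyp}

Set $Q_{i,j}=\bQ(\hat U_i,\hat U_j)$, $C_{0,0,0}=\mathbf{C}(\hat U_0,\hat U_0,\hat U_0)$ and $\gamma=[Q_{0,0}]_1$.

\begin{hyp}[Subcriticality]\label{H2}
$c_3:=-\frac56\gamma\big([Q_{0,0}]_0+[Q_{0,1}]_1\big)-\frac{19}{18}\gamma^2-\frac34[C_{0,0,0}]_1<0$.
\end{hyp}

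\begin{hyp}[Quadratic non-degeneracy]\label{H3}
$\gamma\neq0$.
\end{hyp}

Hypotheses~\ref{H1} and \ref{H2} are those of \cite{HBL}, except that we ask for one more derivative and state explicitly that $\bu=\mathbf{0}$ is an equilibrium for all $\mu$.

We normalise the linear part once and for all. Let $\mathbf{M}=\mathbf{D}^{-1}D_\bu\mathbf{f}(\mathbf{0},\mu)$ and define $k_\mu=1+O(\mu)$ by $\operatorname{tr}\mathbf{M}=-2k_\mu^2$. The matrix $\mathbf{B}=k_\mu^{-2}\mathbf{M}+1$ has trace zero and determinant $4\eps^2$, where
\[
\eps=\sqrt{c_0\mu}\,(1+O(\mu)).
\]
We rescale $x$ by $k_\mu$ and take components in the basis $U_0=\mathbf{B}\hat U_1=\hat U_0+O(\mu)$, $U_1=\hat U_1$. Steady states of \eqref{RD} then solve
\begin{equation}\label{main}
\Lambda\bu=\begin{pmatrix}0&1\\-4\eps^2&0\end{pmatrix}\bu+\bN(\bu),\qquad\Lambda:=1+\Delta .
\end{equation}
Here $\bN(\bu)-\bQ(\bu,\bu)-\mathbf{C}(\bu,\bu,\bu)$ vanishes at $\mathbf{0}$ and has derivative $O(\eps^2|\bu|+|\bu|^3)$, and $\bQ,\mathbf{C}$ keep their coefficients from $\mu=0$. A solution is \emph{localised} if it is classical and decays exponentially. We write $\mathbb{D}_m$ for the functions invariant under $\theta\mapsto-\theta$ and $\theta\mapsto\theta+2\pi/m$. The symmetry is \emph{exactly} $\mathbb{D}_m$ if there is no further symmetry in $O(2)$.

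The radial profile of a ring is given by the following result. We quote it in the form of \cite[Lemma~3.5]{HBL}, rescaled; see also \cite{Hill}.

\begin{lem}[\cite{BGW15}, Theorem~1.1]\label{lem:q}
The equation $(\frac{\mathrm d}{\mathrm ds}+\frac1{2s})^2q=q-q^3$ has a solution on $(0,\infty)$ with $q=q_0s^{1/2}+O(s^{3/2})$ as $s\to0$, where $q_0>0$, and $q=O(s^{-1/2}\e^{-s})$ as $s\to\infty$. The linearisation about $q$ has no nontrivial bounded solution.
\end{lem}

In this notation, \cite[Theorem~2.2]{HBL} states the following. Fix $m$ and $N$, and let $(a_0,\dots,a_N)$ solve a certain cubic matching equation. Then for small $\mu$ the truncated system has a localised solution, whose far field is
\begin{equation}\label{far}
\bu=\frac{2\eps}{\sqrt{|c_3|}}\,q(\eps r)\operatorname{Im}\big(\alpha(\theta)\e^{\ii(r-\pi/4)}\big)U_0+O(\mu)
\end{equation}
with
\begin{equation}\label{alpha}
\alpha(\theta)=\sum_{|n|\le N}(-\ii)^{m|n|}a_{|n|}\cos(mn\theta).
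\end{equation}
Our main theorem gives rings of the full equation. Define
\[
s=\eps|r^2-m^2|^{1/2},\qquad \Theta(r)=\sqrt{r^2-m^2}-m\arccos\frac mr-\frac\pi4\quad(r>m).
\]

\begin{thm}\label{thm:ring}
Assume Hypotheses~\ref{H1} and \ref{H2}. For each $\delta>0$ there is $K>0$ such that, whenever $0<\mu<K^{-1}$ and the integer $m$ satisfies
\begin{equation}\label{window}
K\mu^{-1/2}|\log\mu|\le m\le K^{-1}\mu^{-3/4},
\end{equation}
the system \eqref{main} has a localised solution $\bu$ with symmetry exactly $\mathbb{D}_m$. It satisfies $\sup|\bu|\le C\eps^{5/6}$, with $C$ depending only on the system, and
\begin{equation}\label{profile}
\Big|\bu-\frac{4\eps}{\sqrt{3|c_3|}}\,1_{r>m}\,q(s)\sin\Theta(r)\cos(m\theta)\,U_0\Big|\le\delta\eps\,(1+s^{-1/2})
\end{equation}
for $|r-m|\le m/100$. Elsewhere $|\bu|\le\eps^5$.
\end{thm}

\begin{rmk}
The profile \eqref{profile} is the Galerkin ring \eqref{far} with $N=1$ and $(a_0,a_1)=(0,1/\sqrt3)$, called $\mathbb{D}_m^-$ in \cite{HBL}. The radius $r$ is replaced by $\sqrt{r^2-m^2}$, and the phase $r-\frac{m\pi}2-\frac\pi4$ by the phase $\Theta$ of which it is the large-$r$ limit. Read at fixed $m$, the theorem gives an exact ring for every large $m$, on an interval $m^{-2}\log^2m\ll\mu\ll m^{-4/3}$.
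\end{rmk}

One would like to keep $m$ fixed as $\mu\to0$, and to retain \eqref{far} with $N$ finite or infinite. The next theorem shows that this fails.

\begin{thm}\label{thm:nogo}
Assume Hypotheses~\ref{H1} and \ref{H2}. Let $I\subset(0,\infty)$ be a compact interval of positive length on which $q\ne0$, and let $\alpha$ be any complex function on the circle. Suppose that, along a sequence $\mu\to0^+$, solutions of \eqref{main} satisfy \eqref{far} uniformly for $\eps r\in I$. Then $\alpha$ is continuous, and $\alpha\equiv0$ or $|\alpha|\equiv1$.
\end{thm}

An even trigonometric polynomial of constant modulus is constant. Hence no non-axisymmetric solution of \cite[Theorem~2.2]{HBL} is within $O(\mu)$ of an exact solution. If $m$ is even then \eqref{alpha} is real, so $\alpha$ must be constant even when $N=\infty$.

Exact dihedral solutions of fixed order do exist, but with a different scaling. Let $R_\varphi$ denote rotation by $\varphi$, and write $A^\pm=A\circ R_{\mp\pi/3}$. The relevant equation is the quadratic part of the classical amplitude system for hexagons \cite{Hoyle},
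\begin{equation}\label{hex}
A-\partial_{x_1}^2A=A^+A^-,\qquad x\in\R^2 .
\end{equation}

\begin{thm}\label{thm:patch}
Assume Hypotheses~\ref{H1} and \ref{H3}. There is a non-empty compact set $\cS\subset L^2(\R^2)$ of positive solutions of \eqref{hex}, even in $x_1$ and $x_2$, with the following property. For each $m\in6\mathbb{N}$ and every sufficiently small $\mu>0$, the system \eqref{main} has a localised solution $\bu$ with symmetry exactly $\mathbb{D}_m$ and $\sup|\bu|=O(\eps^{3/2})$, such that
\begin{equation}\label{patch}
\Big\|\bu-\frac{2\eps^2}{\gamma}\sum_{j=0}^{m-1}A_\mu(\eps R_{2\pi j/m}x)\cos(e_1\cdot R_{2\pi j/m}x)\,U_0\Big\|_{L^2(\R^2)}=o(\eps)
\end{equation}
for some $A_\mu\in\cS$. The leading term has $L^2$ norm of order $\eps$.
\end{thm}

For $m=6$ these are localised hexagon patches. Since $\mathbb{D}_{6m}\subset\mathbb{D}_m$, every class $\mathbb{D}_m$ contains non-radial localised solutions for all small $\mu$, whatever the sign of $c_3$.

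For \eqref{SH} no normalisation is needed, $\eps=\sqrt\mu/2$ and $c_3=\frac34-\frac{19}{18}\gamma^2$. The rings therefore exist for $\gamma^2>27/38$, and the patches for every $\gamma\ne0$.

\section{Reduction to the Critical Wavenumbers}\label{sec:red}

In this section and the next, functions belong to $\mathbb{D}_m$, and $\|\cdot\|_\nu$ is the $L^\nu$ norm for the measure $\eps^2\dd x$. Let $L=1+\Lambda^2/(4\eps^2)$. Let $X$ be the space of real functions in $H^2\cap\mathbb{D}_m$, with norm
\[
\|z\|_X^2=\|z\|_2^2+\|\Lambda z\|_2^2/(4\eps^2),
\]
and let $X^*$ be its dual for the same measure. At wavenumber $k=|\xi|=1+\eps p$ the symbol of $L$ is $1+p^2(1+\eps p/2)^2$. Hence $\int L^{-1}\dd\xi\le C\eps$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{crude}
\|z\|_\infty\le C\eps^{-1/2}\|z\|_X .
\end{equation}

We call a function \emph{critical} if its Fourier transform is supported in $\{|k-1|\le1/100\}$. Let $\chi$ be a smooth radial Fourier multiplier supported in this annulus, with $0\le\chi\le1$ and $\chi=1$ near $k=1$. Put $S=\chi L^{-1}$, $P=(1,\Lambda)^T$ and $P^\dagger=(\Lambda,1)$. Equation \eqref{main} reads $\bu=\mathcal{G}\bN(\bu)$, where
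\[
\mathcal{G}=\frac{L^{-1}}{4\eps^2}\begin{pmatrix}\Lambda&1\\-4\eps^2&\Lambda\end{pmatrix}=\frac{PSP^\dagger}{4\eps^2}+\mathcal{R},\qquad
\mathcal{R}=(1-\chi)\mathcal{G}-\chi\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
We call a multiplier \emph{regular} if its symbol is smooth and of order $-2$, uniformly in $\eps$. Its kernel is then integrable against every power of $|x|$. It is therefore bounded on every $L^\nu$ with any weight $\omega\ge1$ satisfying
\begin{equation}\label{temp}
\omega(x)\le C(1+|x-x'|)^5\omega(x').
\end{equation}
The multipliers $\chi$ and $\mathcal{R}$ are regular, and $P$ agrees with a regular multiplier on critical functions.

\begin{lem}\label{lem:red}
Let $\omega$ be bounded and satisfy \eqref{temp}, and let $b$ be small. For critical $w\in L^2$ with $\|w\|_\infty\le b$, the equation $\bu=Pw+\mathcal{R}\bN(\bu)$ has a solution $\mathbf{U}(w)\in\mathbb{D}_m$ with $\|\omega(\mathbf{U}(w)-Pw)\|_\nu\le Cb\|\omega w\|_\nu$ for $\nu=2,\infty$. Moreover
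\[
\bN(\mathbf{U}(w))=\bQ(Pw,Pw)+\mathbf{T}(Pw)+\mathbf{E}(w),\qquad \mathbf{T}(\mathbf{v})=\mathbf{C}(\mathbf{v},\mathbf{v},\mathbf{v})+2\bQ(\mathbf{v},\mathcal{R}\bQ(\mathbf{v},\mathbf{v})),
\]
where $\mathbf{E}(0)=0$ and $\mathbf{E}$ has Lipschitz constant $C(b^3+\eps^2b)$ in the norm $\|\omega\,\cdot\,\|_2$. If
\begin{equation}\label{reduced}
4\eps^2w=SP^\dagger\bN(\mathbf{U}(w)),
\end{equation}
then $\mathbf{U}(w)$ is a localised solution of \eqref{main}.
\end{lem}

\begin{proof}
On $\{\|\bu\|_\infty\le Cb\}$ the map $\mathcal{R}\bN$ has Lipschitz constant $O(b)$ in $L^2$ and $L^\infty$, with or without the weight. The contraction principle gives $\mathbf{U}$, and shows that $\mathbf{U}(w)-Pw$ has Lipschitz constant $O(b)$. Substituting once, $\mathbf{U}(w)-Pw-\mathcal{R}\bQ(Pw,Pw)$ has Lipschitz constant $O(b^2+\eps^2b)$. Substituting again gives the expansion.

If \eqref{reduced} holds, then $\bu=\mathbf{U}(w)$ solves $\bu=\mathcal{G}\bN(\bu)$. It lies in $H^2$, so it tends to zero at infinity, and it is classical by elliptic regularity. The kernel of $\mathcal{G}$ decays exponentially and $\bN(\bu)=o(|\bu|)$ at infinity. Estimating $\bu$ with the weights $\min\{\e^{c|x|},n\}$, for small $c>0$, and letting $n\to\infty$ gives exponential decay.
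\end{proof}

The leading cubic term in \eqref{reduced} is
\[
\cT(z):=\tfrac14[\mathbf{T}(zU_0)]_1=\tfrac14[C_{0,0,0}]_1z^3+z\,\cM(z^2),
\]
where $\cM$ is the regular multiplier with symbol $M(k)=\frac12[\bQ(U_0,\mathcal{R}(k)Q_{0,0})]_1$. Up to $O(\eps^2)$,
\[
\mathcal{R}(0)=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\mathcal{R}(2)=\begin{pmatrix}-1/3&1/9\\0&-1/3\end{pmatrix},
\]
and so
\begin{equation}\label{c3}
\tfrac34[C_{0,0,0}]_1+2M(0)+M(2)=-c_3+O(\eps^2).
\end{equation}

\section{Proof of Theorem~\ref{thm:ring}}\label{sec:ring}

We set up a weighted space in \S\ref{ss:space} and show in \S\ref{ss:quad} that the quadratic terms are negligible there. We then build an approximate ring in \S\ref{ss:approx}, invert the linearisation in \S\ref{ss:lin}, and conclude in \S\ref{ss:end}. Put
\[
\eta=\eps m^{2/3},\qquad\kappa=(\eps m)^{-1},\qquad\ell=\log(1/\eta),\qquad\varpi=(s+\eta)^{-1/2}.
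\]
Throughout, $K$ is large and constants are independent of $K$, $m$ and $\mu$. By \eqref{window},
\begin{equation}\label{par}
\eps^{1/3}\le\eta\le CK^{-2/3},\qquad\kappa\ell\le\kappa\log(1/\eps)\le C/K,\qquad m^{-1/2}\le\eps^{1/2}=\kappa\eta^{3/2}\le\kappa .
\end{equation}
On either side of $r=m$ we have $\eps^2\dd x=s\dd s\dd\theta$.

\subsection{The Weighted Space}\label{ss:space}

Let $Z=\{|r-m|\le m/100\}$. Fix a smooth function $\psi$ with values in $[0,1]$, equal to $0$ on $[-\frac1{400},\frac1{400}]$ and to $1$ outside $[-\frac1{200},\frac1{200}]$. Define
\[
\omega=\eps^{-5\psi(r/m-1)},\qquad\|z\|_\omega=\|\omega z\|_X .
\]
By \eqref{par}, $\omega=1$ where $s\le\ell$, and the first two derivatives of $\log\omega$ are $O(\eps/K)$. Thus $\omega(x)/\omega(x')\le\min\{\e^{C\eps|x-x'|},\eps^{-5}\}$, which gives \eqref{temp}.

\begin{lem}\label{lem:S}
The norm $\|z\|_\omega$ is uniformly equivalent to $\|\omega z\|_2+\eps^{-1}\|\omega\Lambda z\|_2$. Moreover
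\[
\|Sf\|_\omega\le C\|\omega f\|_{X^*}\le C\|\omega f\|_2,\qquad\|S\Lambda f\|_\omega\le C\eps\|\omega f\|_2 .
\]
\end{lem}

\begin{proof}
We have $\omega\Lambda\omega^{-1}=\Lambda+\Lambda'$, where $\Lambda'$ is of first order with coefficients $O(\eps/K)$. Both $\Lambda'$ and its adjoint map $X$ to $L^2$ with norm $O(\eps/K)$. This gives the equivalence of norms, so $\chi$ is bounded for $\|\cdot\|_\omega$. It also shows that $\omega L\omega^{-1}$ differs by $O(1/K)$ from the isometry $L:X\to X^*$, which gives the first estimate. The second follows by duality from $\|(\Lambda+\Lambda')^*z\|_2\le C\eps\|z\|_X$.
\end{proof}

We need some standard facts on Bessel functions. For $y\in[m/2,2m]$ put $t=|y^2-m^2|^{1/2}$ and $\tau(y)=t+m^{2/3}$. The uniform Airy expansions of $J_m$ and $J_m'$ \cite[Chapter~11]{Olver} give
\begin{equation}\label{bessel}
\begin{gathered}
|J_m(y)|\le C\tau^{-1/2},\qquad|yJ_m'(y)|\le C\tau^{1/2},\\
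J_m(y)=\sqrt{2/(\pi t)}\,\big(1_{y>m}\cos\Theta(y)+O(m^2t^{-3})\big)\quad\text{for }t\ge m^{2/3}.
\end{gathered}
\end{equation}
Also, since $|J_n(y)|\le(y/2)^{|n|}/|n|!$,
\begin{equation}\label{tiny}
|J_n(y)|\le(4/5)^{|n|}\qquad\text{for }|n|\ge2m,\quad0\le y\le1.12\,m .
\end{equation}
Define $j_p(r)=\sqrt{\pi/(2\eps)}\,J_m((1+\eps p)r)$.

\begin{lem}\label{lem:j}
On $Z$, and for $|\eps p|\le1/10$,
\begin{equation}\label{j12}
|j_p|\le C(1+|p|)^{1/4}\varpi,\qquad|j_p-j_0|\le C(1+|p|)^{5/4}\varpi^{-1}.
\end{equation}
If in addition $\eta^{1/2}\le s\le\eta^{-1}$ and $|p|\le\eta^{-1/2}$, then
\begin{equation}\label{j3}
j_p=s^{-1/2}\big(1_{r>m}\cos(\Theta+ps)+O(\eta)\big).
\end{equation}
\end{lem}

\begin{proof}
Replacing $r$ by $kr$, with $k=1+\eps p$, changes $r^2-m^2$ by $O(\eps|p|m^2)$. Hence $\tau(kr)/\tau(r)$ and its reciprocal are $O((1+|p|)^{1/2})$. Since $\eps\tau(r)=\varpi^{-2}$, \eqref{j12} follows from \eqref{bessel}.

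In the range of \eqref{j3}, the relative change in $r^2-m^2$ is $O(\eta^3|p|/s^2)=O(\eta^{3/2})$, and $m^2t^{-3}=O(\eta^3/s^3)=O(\eta^{3/2})$. Since $\Theta'(y)=t/y$,
\[
\Theta(kr)-\Theta(r)=ps+O(\eta^3p^2/s+\eps p^2s)=ps+O(\eta).\qedhere
\]
\end{proof}

Let $\Pi_0$, $\Pi$ and $\Pi'$ be the projections onto the angular modes $1$, $\cos m\theta$ and $\{\cos jm\theta\}_{j\ge2}$.

\begin{lem}\label{lem:pt}
If $\|z\|_X\le1$, then on $Z$
\[
|z|+|\Pi z|\le C\varpi,\qquad|\Pi_0z|\le C\kappa^{1/2},\qquad|\Pi'z|\le Cm^{-1/2}.
\]
If $z$ is critical, then also $|\Lambda z|\le Cm^{-1/2}$ on $Z$. In all cases $\|\omega^{-1/2}z\|_4\le C\ell^{1/4}$.
\end{lem}

\begin{proof}
The $m$ rotated copies of a point of $Z$ are the centres of disjoint unit discs. By the Sobolev inequality on these discs, a function in $\mathbb{D}_m$ that is bounded in the usual $H^2$ norm is $O(m^{-1/2})$ on $Z$. This applies to $\Lambda z$ for critical $z$. It also applies to each projection of the part of $z$ with $|k-1|\ge1/10$.

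For the remaining part, write $z=\sum_n\e^{\ii n\theta}\int\tilde z_n(k)J_n(kr)k\dd k$. By the Cauchy--Schwarz inequality, the square of the contribution from any set of modes $n$ is at most
\[
C\eps^{-2}\sum_n\int_{|k-1|\le1/10}J_n(kr)^2L(k)^{-1}\dd k .
\]
For $|n|=m$ this is $O(\varpi^2)$ by \eqref{j12}. For $n=0$ it is $O(\kappa)$, because $J_0(kr)^2\le C/m$. For $|n|\ge2m$ it is exponentially small in $m$ by \eqref{tiny}. As $\kappa^{1/2}\le C\varpi$ on $Z$, the pointwise bounds follow.

Finally, $\int_0^1\varpi^4s\dd s\le C\ell$. Where $s\ge1$ we have $\omega^{-2}z^2\le C$, by the above and \eqref{crude}, and we combine this with $\|z\|_2\le1$.
\end{proof}

Write $|z|_4=\|\omega^{1/2}z\|_4$. Applying Lemma~\ref{lem:pt} and \eqref{crude} to $\omega z$ gives
\begin{equation}\label{emb}
\|z\|_\infty\le C\eps^{-1/6}\|z\|_\omega,\qquad|z|_4\le C\ell^{1/4}\|z\|_\omega .
\end{equation}
By duality, $\|\omega f\|_{X^*}\le C\ell^{1/4}\|\omega^{3/2}f\|_{4/3}$. H\"older's inequality then bounds the symmetric trilinear form of $\cT$:
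\begin{equation}\label{tri}
\|S\cT(z_1,z_2,z_3)\|_\omega\le C\ell^{1/4}|z_1|_4|z_2|_4|z_3|_4 .
\end{equation}

\subsection{The Quadratic Terms}\label{ss:quad}

Let $\zeta_Z(r)=\zeta_0(r/m)$ be a smooth cut-off, supported in $Z$ and equal to one for $|r-m|\le m/200$. The next lemma says that there are no resonant triads in $Z$.

\begin{lem}\label{lem:triad}
For critical $y_1,y_2,y_3\in\mathbb{D}_m$ and every $N$, we have $|\int\zeta_Zy_1y_2y_3\dd x|\le C_Nm^{-N}\prod\|y_i\|_{L^2(\R^2)}$.
\end{lem}

\begin{proof}
Expanding as in Lemma~\ref{lem:pt}, it suffices to bound the sum, over $n_i\in m\mathbb{Z}$ with $n_1+n_2+n_3=0$, of
\[
\sup_{|k_i-1|\le1/100}\Big|\int\zeta_ZJ_{n_1}(k_1r)J_{n_2}(k_2r)J_{n_3}(k_3r)\,r\dd r\Big| .
\]
By \eqref{tiny}, the terms with some $|n_i|\ge2m$ have an exponentially small sum. In the other terms $n_i=mj_i$, where $(j_1,j_2,j_3)$ is $(0,0,0)$ or a permutation of $(1,-1,0)$.

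Insert $J_n(y)=\frac1{2\pi}\int_0^{2\pi}\e^{\ii(y\sin\alpha-n\alpha)}\dd\alpha$ and put $r=m\varrho$. We obtain an oscillatory integral with phase $m\sum_i(k_i\varrho\sin\alpha_i-j_i\alpha_i)$. At a stationary point, $k_i\varrho\cos\alpha_i=j_i$ and $\sum_ik_i\sin\alpha_i=0$. The first condition gives $|\sin\alpha_i|=1$ if $j_i=0$, and $|\sin\alpha_i|\le1/5$ if $j_i=\pm1$. The second condition then fails in both cases. By compactness the gradient of the phase is at least $cm$, and repeated integration by parts gives the result.
\end{proof}

Let $\mathcal{X}$ be the Banach space of critical functions in $X$, with norm $\|\cdot\|_\omega$.

\begin{lem}\label{lem:E}
With $w=\eps z$, equation \eqref{reduced} takes the form
\begin{equation}\label{zeq}
z=S\cT(z)+\mathcal{E}(z),
\end{equation}
where $\mathcal{E}(0)=0$ and $\mathcal{E}$ has Lipschitz constant $O(\eps^{1/2})$ on bounded subsets of $\mathcal{X}$.
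\end{lem}

\begin{proof}
The equation is $4z=SP^\dagger[\eps^{-1}\bQ(Pz,Pz)+\mathbf{T}(Pz)+\eps^{-3}\mathbf{E}(\eps z)]$. We estimate each term with Lemma~\ref{lem:S}.

By \eqref{emb} we may take $b=C\eps^{5/6}$ in Lemma~\ref{lem:red}. The last term then has Lipschitz constant $C\eps^{-2}(b^3+\eps^2b)=O(\eps^{1/2})$.

Each term of $P^\dagger\mathbf{T}(Pz)-4\cT(z)$ contains a factor $\Lambda$, acting on the whole product or on one argument. This gains a factor $\eps$ in the weighted $L^2$ norm. Bounding the other two arguments in $L^\infty$ gives the Lipschitz constant $O(\eps^{2/3})$.

In the quadratic term we insert $1=\zeta_Z+(1-\zeta_Z)$. On the support of $1-\zeta_Z$ we have $\omega=\eps^{-5}$, so $|Pz|\le C\eps^{9/2}\|z\|_\omega$ by \eqref{crude}. This part has Lipschitz constant $O(\eps^{7/2})$. The other part is smaller than any power of $\eps$, by Lemma~\ref{lem:triad} and duality, because $m\ge\eps^{-1}$ and $\omega\le\eps^{-5}$.
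\end{proof}

\subsection{The Approximate Ring}\label{ss:approx}

Let $G=s^{1/2}q$. Then
\begin{equation}\label{G}
G-G''=q^2G,\qquad G(0)=0,\qquad G'(0)=q_0 .
\end{equation}
Let $\zeta(s)\in[0,1]$ be a smooth cut-off supported in $[\eta^{1/2},\ell]$, equal to one on $[2\eta^{1/2},\ell/2]$, and with $|\zeta^{(j)}|\le Cs^{-j}$ for $j=1,2$. With $\beta^2=4/(3|c_3|)$, define for $r>m$
\[
A=\beta\zeta q\sin\Theta,\qquad z_0=2A\cos m\theta,\qquad V=3|c_3|A^2,
\]
and extend these by zero. Our approximate solution is
\[
z_*=\tfrac13S(Vz_0)\in\mathcal{X},
\]
and Lemma~\ref{lem:S} gives $\|z_*\|_\omega\le C$.

On the support of $\zeta$ we have $|s_r|\le C\kappa\eta^3/s$, $|\Theta_r|\le\kappa s$, $|\Theta_{rr}|\le\eps/s$ and $0\le1-m^2/r^2\le\kappa^2s^2$. Hence
\begin{equation}\label{slow}
|A|\le C\e^{-s/2},\qquad|A_r|+|A_{rr}|+|(1-m^2/r^2)A|\le C\kappa\e^{-s/2}.
\end{equation}
As a function of $s$, on the other hand, $\Theta$ is fast. Indeed $\Theta_s=s^2/(\eta^3+\eps s^2)$ is increasing, and is at least $\frac12\eta^{-2}$ for $s\ge\eta^{1/2}$. For $f$ compactly supported in that range, one integration by parts gives
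\begin{equation}\label{osc}
\Big|\int f\e^{\ii j\Theta}\dd s\Big|\le C\eta^2\int|f_s|\dd s,\qquad j\in\mathbb{Z}\setminus\{0\}.
\end{equation}
If $f(r)$ is supported where $\zeta\neq0$, the Hankel transform gives
\begin{equation}\label{hankel}
S(f\cos m\theta)=\frac{2\cos m\theta}{\pi}\int\frac{\chi k}{L}\,j_p(r)h(p)\dd p,\qquad h(p)=\int j_pf\,s\dd s .
\end{equation}
Here $\chi k/L\le C(1+p^2)^{-1}$, and $\chi k/L=(1+O(\eta))(1+p^2)^{-1}$ for $|p|\le\eta^{-1/2}$.

\begin{lem}\label{lem:close}
We have $|z_*-z_0|\le C\eta^{1/4}(1+\varpi)$ on $Z$, and $|z_*-z_0|_4\le C\eta^{1/8}$.
\end{lem}

\begin{proof}
Write $z_*=2A_*\cos m\theta$, and apply \eqref{hankel} to
\[
f=\tfrac13VA=\beta\zeta^3q^3(\sin\Theta-\tfrac13\sin3\Theta).
\]
By \eqref{j12}, $|h(p)|\le C(1+|p|)^{1/4}$. For $|p|\le\eta^{-1/2}$, we use \eqref{j3}, \eqref{osc} and then \eqref{G} to find
\[
h(p)=-\frac\beta2\int_0^\infty q^2G\sin ps\dd s+O(\eta)=-\frac\beta2(1+p^2)\tilde G(p)+O(\eta),
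\]
where $\tilde G(p)=\int_0^\infty G\sin ps\dd s$. The function $\tilde G$ is odd. It is $O((1+|p|)^{-3})$, because $q^2G$ vanishes at $0$ and has an integrable derivative. Using \eqref{j12} for $|p|>\eta^{-1/2}$, we obtain
\[
A_*=-\frac\beta\pi\int_{|p|\le\eta^{-1/2}}j_p\tilde G\dd p+O(\eta^{1/4}\varpi)\qquad\text{on }Z .
\]
There are three ranges of $s$.
\begin{itemize}
\item If $\eta^{1/2}\le s\le\eta^{-1}$, we insert \eqref{j3} and use $\int_\R\tilde G\sin ps\dd p=\pi G$. This gives $A_*=1_{r>m}\beta q\sin\Theta+O(\eta^{1/4}\varpi)$.
\item If $s\le\eta^{1/2}$, we replace $j_p$ by $j_p-j_0$, as we may since $\tilde G$ is odd. By \eqref{j12} the integral is $O(\varpi^{-1})=O(\eta^{1/2}\varpi)$.
\item If $s\ge\eta^{-1}$, Lemma~\ref{lem:pt} gives $|A_*|\le C\eta^{1/2}$.
\end{itemize}
Since $|(1-\zeta)q|\le C\eta^{1/2}(1+\varpi)$, the first claim follows.

For the second, the region $s\le1$ contributes $O(\eta\ell)$ to $|z_*-z_0|_4^4$. Elsewhere $|z_*-z_0|\le C\eta^{1/4}$, also outside $Z$ by \eqref{crude}. That region contributes at most $C\eta^{1/2}\|\omega(z_*-z_0)\|_2^2\le C\eta^{1/2}$.
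\end{proof}

\subsection{The Linearisation}\label{ss:lin}

Let $\cB=D\cT(z_0)$, so that $\cB\phi=\frac34[C_{0,0,0}]_1z_0^2\phi+\phi\cM(z_0^2)+2z_0\cM(z_0\phi)$.

\begin{lem}\label{lem:B}
We have $\|S\cT(z_0)-z_*\|_\omega\le C\kappa$ and $\|S(\cB-V\Pi)\phi\|_\omega\le C\kappa^{1/2}\|\phi\|_\omega$.
\end{lem}

\begin{proof}
For $j=0,2$ we have $\cM-M(j)=\cM_j(\Delta+j^2)$ with $\cM_j$ regular. Let $\phi=f(r)\cos m\theta$, and let $\Lambda_m$ denote the action of $\Lambda$ on the radial factor $f$. Then
\begin{multline*}
(\Delta+j^2)(Af\cos jm\theta)\\
=\big[A\Lambda_mf+2A_rf_r+(A_{rr}+A_r/r)f+(j^2-1)(1-m^2/r^2)Af\big]\cos jm\theta .
\end{multline*}
By \eqref{slow} this is $O(\kappa\|\phi\|_2+\|\Lambda\phi\|_2)$ in $L^2$. For $f=A$ it is also $O(\kappa)$ in $L^\infty$.

Now $z_0^2=2A^2(1+\cos2m\theta)$ and $z_0\phi=Af(1+\cos2m\theta)$. In $\cB\phi$ we may therefore replace $\cM$ by $M(0)$ and $M(2)$ on these two modes. With \eqref{c3} this gives
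\[
\cB\phi=V\phi+cA^2f\cos3m\theta+O(\kappa\|\omega\phi\|_2+\|\Lambda\phi\|_2)
\]
in the weighted $L^2$ norm, for a bounded constant $c$. By the bound on $\Pi'$ in Lemma~\ref{lem:pt}, the second term has norm $O(m^{-1/2}\|\phi\|_2)$ in $X^*$. Hence
\[
\|S(\cB-V)\phi\|_\omega\le C(\kappa\|\omega\phi\|_2+\|\Lambda\phi\|_2).
\]
Taking $\phi=z_0$ gives the first claim, since $3\cT(z_0)=\cB z_0$ and $\|\Lambda z_0\|_2\le C\kappa$. The same bound gives the second claim when $\phi=\Pi\phi$.

If instead $\Pi\phi=0$, we use $\cM(z_0^2)=O(A^2+\kappa)$ and Lemma~\ref{lem:pt} to get
\[
\|\omega\cB\phi\|_2\le C\|A\phi\|_2+C\kappa\|\omega\phi\|_2\le C\kappa^{1/2}\|\phi\|_\omega .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:inv}
For large $K$, the operator $1-SV\Pi$ is invertible on $\mathcal{X}$, with a uniformly bounded inverse.
\end{lem}

\begin{proof}
We use the Birman--Schwinger principle. Let $W=2\zeta q\sin\Theta$, so that $V=W^2$, and let $H=WSW$ act on the range of $\Pi$ in $L^2$. Since
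\[
(1-SV\Pi)^{-1}=1+SW(1-H)^{-1}W\Pi
\]
and $\omega=1$ on the support of $W$, it suffices to bound $(1-H)^{-1}$.

We identify $f\cos m\theta$, for $r>m$, with $s^{1/2}f\in L^2(0,\infty)$. Let primes denote evaluation at a second point $s'$. By \eqref{hankel} and Lemma~\ref{lem:j}, the kernel of $H$ is $WW'$ times
\[
\frac2\pi\int_\R\frac{\cos(\Theta+ps)\cos(\Theta'+ps')}{1+p^2}\dd p+O(\eta^{1/4})=2g_+\cos\Theta\cos\Theta'+2g_-\sin\Theta\sin\Theta'+O(\eta^{1/4}).
\]
Here $g_\pm=\frac12(\e^{-|s-s'|}\pm\e^{-s-s'})$ are the Neumann and Dirichlet Green's functions of $1-\partial_s^2$ on the half-line. Let $g=\operatorname{diag}(g_+,g_-)$ be the corresponding operator, and put $Yf=\sqrt2\,W(\cos\Theta,\sin\Theta)^Tf$. Then $H=Y^*gY+O(\eta^{1/4})$ in norm.

The self-adjoint operators $Y^*gY$ and $g^{1/2}YY^*g^{1/2}$ have the same nonzero spectrum. The operator $YY^*$ is multiplication by $q^2$ times the matrix
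\[
8\zeta^2\sin^2\Theta\begin{pmatrix}\cos^2\Theta&\cos\Theta\sin\Theta\\\cos\Theta\sin\Theta&\sin^2\Theta\end{pmatrix}.
\]
By \eqref{osc} this matrix converges weak-$*$ to $\operatorname{diag}(1,3)$ as $K\to\infty$. Since $qg^{1/2}$ is compact, $g^{1/2}YY^*g^{1/2}$ converges in norm to the compact operator $g^{1/2}q^2\operatorname{diag}(1,3)g^{1/2}$.

This limit has eigenvalue $1$ only if one of the problems
\[
y-y''=q^2y,\quad y'(0)=0\qquad\text{or}\qquad y-y''=3q^2y,\quad y(0)=0
\]
has a nonzero solution in $H^1(0,\infty)$. The decaying solutions of the first equation are the multiples of $G$, and $G'(0)\ne0$. A solution of the second problem would give a bounded solution $s^{-1/2}y$ of the linearised equation in Lemma~\ref{lem:q}. Both are impossible.
\end{proof}

\subsection{The Contraction Argument}\label{ss:end}

Write $z=z_*+\phi$ and $y=z-z_0$. Equation \eqref{zeq} becomes
\begin{multline*}
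(1-SV\Pi)\phi=[S\cT(z_0)-z_*]+S\cB(z_*-z_0)+S(\cB-V\Pi)\phi\\
+S[\cT(z_0+y)-\cT(z_0)-\cB y]+\mathcal{E}(z).
\end{multline*}
We use \eqref{emb}, \eqref{tri} and Lemmas~\ref{lem:E}--\ref{lem:B}. At $\phi=0$ the right-hand side is $O(\kappa+\ell^{1/4}\eta^{1/8})$. On the ball in $\mathcal{X}$ of radius $\rho=C_1(\kappa+\ell^{1/4}\eta^{1/8})$, its Lipschitz constant is
\[
O\big(\kappa^{1/2}+\ell^{1/2}\eta^{1/8}+\ell^{3/4}\rho\big).
\]
This tends to zero as $K\to\infty$, by \eqref{par}. For suitable $C_1$ and large $K$, Lemma~\ref{lem:inv} and the contraction principle give a solution $\phi$ in the ball. Then $\bu=\mathbf{U}(\eps z)$ is a localised solution of \eqref{main}.

On $Z$ we have $|\phi|\le C\rho\varpi$ and $|\Lambda z|\le Cm^{-1/2}$, by Lemma~\ref{lem:pt}. Also $|\bu-\eps Pz|\le C\eps^{5/3}$. Together with Lemma~\ref{lem:close} this proves \eqref{profile}. The other two bounds follow from \eqref{emb} and from $\|\omega\bu\|_\infty\le C\eps^{1/2}$. Finally, for small $\delta$, \eqref{profile} shows that $\Pi\bu\ne0$. Hence $\bu$ has no rotational symmetry beyond the multiples of $2\pi/m$, and Theorem~\ref{thm:ring} is proved.\qed

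\section{Proof of Theorem~\ref{thm:nogo}}\label{sec:nogo}

Evaluating \eqref{far} at two radii a distance $\pi/2$ apart shows that $\alpha$ is a uniform limit of continuous functions. In this section we put $s=\eps r$ and $D=\partial_s+\frac1{2s}$, and write
\[
\bu=\eps u_1U_0+\eps^2\bu_2,\qquad u_1=a\e^{\ii r}+\bar a\e^{-\ii r},\qquad a=|c_3|^{-1/2}\e^{-3\pi\ii/4}q(s)\alpha(\theta).
\]
The remainder $\bu_2$ is bounded for $s\in I$. Along a subsequence, $\bu_2\e^{-\ii jr}$ therefore converges weak-$*$ in $L^\infty(I\times S^1)$ to some $\mathbf{h}_j$, for $j=0,2$. We have
\[
\bN(\bu)=\eps^2u_1^2Q_{0,0}+\eps^3\big(2u_1\bQ(U_0,\bu_2)+u_1^3C_{0,0,0}\big)+O(\eps^4).
\]
For a test function $\varphi(s,\theta)$ supported in the interior of $I\times S^1$,
\[
\Lambda(\varphi\e^{-\ii jr})=\e^{-\ii jr}\big(1-j^2-2\ii j\eps D+\eps^2\Delta_{s,\theta}\big)\varphi .
\]
We integrate against $s\dd s\dd\theta$. Since $a$ is smooth in $s$, any integral involving only $a$, $\bar a$, derivatives of $\varphi$ and a nonzero power of $\e^{\ii r}$ is smaller than every power of $\eps$.

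Testing \eqref{main} against $\varphi\e^{-\ii jr}$ for $j=0,2$, and dividing by $\eps^2$, gives in the limit
\[
\mathbf{h}_0=2|a|^2\mathcal{R}(0)Q_{0,0},\qquad\mathbf{h}_2=a^2\mathcal{R}(2)Q_{0,0},
\]
with $\mathcal{R}$ evaluated at $\eps=0$. Next we test $4\eps^2L[\bu]_0=P^\dagger\bN(\bu)$ against $\varphi\e^{-\ii r}$ and divide by $4\eps^3$. The terms in $u_1^2$ are non-resonant, and the other terms of $\Lambda[\bN]_0$ contribute $O(\eps)$. By \eqref{c3}, in the sense of distributions,
\[
a-D^2a=\tfrac12[\bQ(U_0,a\mathbf{h}_0+\bar a\mathbf{h}_2)]_1+\tfrac34[C_{0,0,0}]_1|a|^2a=|c_3||a|^2a .
\]
Since $q-D^2q=q^3\ne0$, it follows that $\alpha=|\alpha|^2\alpha$. As $\alpha$ is continuous, the theorem follows.\qed

\section{Proof of Theorem~\ref{thm:patch}}\label{sec:patch}

In \S\ref{ss:limit} we identify \eqref{hex} as the limit of the reduced equation. We do not know whether its solutions are non-degenerate. Instead we show in \S\S\ref{ss:cone}--\ref{ss:open} that a certain set of solutions is compact and isolated, and in \S\ref{ss:index} that it has nonzero index. Constants may now depend on $m\in6\mathbb{N}$.

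\subsection{The Limiting Equation}\label{ss:limit}

Take $\omega=1$ and $w=2\eps^2z/\gamma$ in Lemma~\ref{lem:red}. On bounded sets of critical functions in $X$ we may take $b=C\eps^{3/2}$, by \eqref{crude}. Equation \eqref{reduced} becomes
\begin{equation}\label{zhex}
z=\tfrac12S(z^2)+\mathcal{E}(z).
\end{equation}
Here $\mathcal{E}(0)=0$, and $\mathcal{E}$ has Lipschitz constant $O(\eps^{1/2})$ on bounded sets. Indeed, each quadratic term containing $\Lambda$ contributes $O(\eps\cdot\eps^{-1/2})$, and the higher terms contribute $O(\eps^{-2}b^2)$.

We normalise the Fourier transform by $z=\int\hat z\,\e^{\ii x\cdot\xi}\dd\xi$. As $m$ is even, $\hat z$ is real. In polar coordinates we write
\[
\hat z\big((1+\eps p)\e^{\ii\eps y}\big)=\eps^{-2}a(p,y),
\]
so that $a$ is even in $y$, with period $2\pi/(m\eps)$. Let $\cH$ be the space of real functions $a(p,y)$ on $\R^2$, even in $y$, with
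\[
\|a\|^2=\int(1+p^2)a^2\dd p\dd y<\infty .
\]
Critical functions in $X$ correspond, with uniformly equivalent norms, to the elements of $\cH$ supported in the rectangle $|p|\le1/(100\eps)$, $|y|\le\pi/(m\eps)$. We extend all maps to $\cH$ by first restricting their arguments to this rectangle.

Consider the triangle with sides $k_i=1+\eps p_i$. Let $\frac\pi3+\eps\beta_2$ and $\frac\pi3+\eps\beta_3$ be the angles that the side $k_1$ makes with $k_2$ and $k_3$. We use $k_2,k_3$ as variables in the convolution. Since $\hat z$ is invariant under rotation by $\pi/3$, the bilinear map $\frac12S(zz')$ becomes
\begin{equation}\label{Qeps}
\cQ_\eps(a,a')(p_1,y)=\frac{\chi(k_1)}{2L(k_1)}\sum_\pm\iint\frac{a(p_2,y\pm\beta_2)\,a'(p_3,y\mp\beta_3)}{\sin(\frac{2\pi}3+\eps\beta_2+\eps\beta_3)}\dd p_2\dd p_3 .
\end{equation}
On the right, $a$ and $a'$ are extended periodically from the rectangle. By the law of cosines,
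\[
\beta_2\to\frac{2p_3-p_1-p_2}{\sqrt3},\qquad\beta_3\to\frac{2p_2-p_1-p_3}{\sqrt3}\qquad\text{as }\eps\to0,
\]
locally uniformly with derivatives. Moreover $\partial_{p_3}\beta_2$, $\partial_{p_2}\beta_3$ and $-\partial_{p_1}(\beta_2+\beta_3)$ lie between two positive constants whenever all $|k_i-1|\le1/100$.

Let $\cQ=\cQ_0$ be given by the limiting formula. We identify $a$ with the function $A$ such that $\hat A=a$. A linear change of variables in the convolution gives
\[
\cQ(A,B)=\tfrac12\cK(A^+B^-+A^-B^+),\qquad\cK=(1-\partial_{x_1}^2)^{-1}.
\]
Thus $A=\cQ(A,A)$ is \eqref{hex}.

\begin{lem}\label{lem:Q}
Uniformly for small $\eps\ge0$,
\[
\|(1+p^2)\cQ_\eps(a,a')\|_{L^2}\le C\|a\|\|a'\|,\qquad\|\cQ_\eps(a,a')\|\le C\|a\|\|a'\|_{L^2}.
\]
For each $a\in\cH$ the operator $\cQ(a,\cdot)$ is compact, and $\cQ_\eps(a,\cdot)\to\cQ(a,\cdot)$ in operator norm as $\eps\to0$.
\end{lem}

\begin{proof}
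The bounds are an instance of the usual bilinear estimate for transversal waves. By duality we must estimate
\[
\int|a_1(p_1,y)\,a_2(p_2,y+\beta_2)\,a_3(p_3,y-\beta_3)|\dd p_1\dd p_2\dd p_3\dd y .
\]
With $\sigma=(1+p_1^2)(1+p_2^2)$, its square is at most $\int\sigma a_1^2a_2^2\cdot\int\sigma^{-1}a_3^2$. In the first factor we integrate first in $p_3$. Here $\partial_{p_3}\beta_2\ge c$, and $\beta_2$ ranges over a bounded number of periods, so this factor is $O(\|a_1\|^2\|a_2\|^2)$. In the second factor we integrate first in $y$, and obtain $O(\|a_3\|_{L^2}^2)$. This proves the second bound. Shifting $y$ by $\beta_2$ and exchanging the roles of $a_1$ and $a_3$ proves the first.

For the remaining claims we may assume, by density, that $a$ is continuous with compact support. By the two bounds, discarding $|p_1|>n$ and $|p_3|>n$ changes $\cQ_\eps(a,\cdot)$ by $O(1/n)$ in norm. In what is left we replace $p_2$ by the variable $y\mp\beta_3$. We obtain integral operators whose kernels are supported in a fixed bounded set and converge uniformly. They converge in Hilbert--Schmidt norm.
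\end{proof}

\subsection{A Cone of Gaussian Mixtures}\label{ss:cone}

In terms of $A$ we have $\cH=\cH_e\oplus\ii\cH_o$. Both $\cH_e$ and $\cH_o$ consist of real functions that are even in $x_2$, and these are respectively even and odd in $x_1$.

For a positive definite matrix $\Gamma$ let $g_\Gamma=\e^{-x\cdot\Gamma x}$, and put $g=\e^{-|x|^2}$. A \emph{mixture} is a function $\int g_\Gamma\dd\rho(\Gamma)$, where $\rho$ is a positive measure. Mixtures are preserved by products, rotations, convolution with Gaussians and the Fourier transform. They are also preserved by $\cK=\int_0^\infty\e^{-\tau}\e^{\tau\partial_{x_1}^2}\dd\tau$. Since $2u\e^{-u}\le1$, every bounded mixture $\Phi$ varies slowly along rays:
\begin{equation}\label{ray}
0\le\Phi(x)-\Phi(\lambda x)\le\Phi(0)\log\lambda,\qquad\lambda\ge1 .
\end{equation}

Let $\cC\subset\cH_e$ be the closure of the set of finite mixtures that are even in $x_2$. It is a closed convex cone. For $t\ge0$ it is invariant under
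\[
\cF_t(A)=\cK(A^+A^-+tg).
\]

\begin{lem}\label{lem:mix}
Every $A\in\cC$ is a mixture.
\end{lem}

\begin{proof}
The function $Ag$ is an $L^1$ limit of finite positive combinations of centred Gaussian probability measures, whose covariances lie in the compact set $\{0\le\Xi\le\frac12\}$. Hence $Ag$ is an integral of such measures against a finite measure on this set. Since $A\in L^2$, we have $\int_{|x|<r}A=o(r)$ both as $r\to0$ and as $r\to\infty$. The first statement shows that covariances with an eigenvalue $0$ carry no mass. The second shows the same for covariances with an eigenvalue $\frac12$. All other covariances correspond to positive definite $\Gamma$.
\end{proof}

Define
\[
\Sigma=\{(t,A)\in[0,\infty)\times\cC:\ A=\cF_t(A)\}.
\]
If $(t,A)\in\Sigma$ and $A\ne0$, then $A>0$ and $A-\partial_{x_1}^2A=F$, where $F:=A^+A^-+tg\in L^2$. Picone's identity on almost every line parallel to $e_1$, together with Fatou's lemma, gives
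\begin{equation}\label{picone}
\int\phi^2+(\partial_{x_1}\phi)^2\ge\int\frac FA\phi^2+\int A^2\Big(\partial_{x_1}\frac\phi A\Big)^2
\end{equation}
for real $\phi$ with finite left-hand side.

\subsection{A Priori Bounds}\label{ss:bounds}

\begin{lem}\label{lem:cpt}
The set $\Sigma$ is compact.
\end{lem}

\begin{proof}
Let $(t,A)\in\Sigma$ with $A\ne0$. All constants and $o(1)$ terms below are uniform over $\Sigma$. We use twice the following continuity argument. Suppose that a continuous function $f\ge0$ on $[\rho_0,\infty)$ tends to zero and satisfies $f\le Cf^2+\delta$, where $4C\delta<1$. Then $f$ avoids the interval $(2\delta,1/(2C))$, and so $f\le2\delta$.

\emph{Step 1: a local bound.} Taking $\phi=g$ in \eqref{picone} gives $\int g^2A^+A^-/A\le C$ and $t\int g^3/A\le C$. As $A$ is even, rotating the first integrand by $\pm\pi/3$ gives $g^2AA^-/A^+$ and $g^2AA^+/A^-$. Their geometric mean is $g^2A$, so $\int g^2A\le C$. Since $(\int g^{5/2})^2\le\int g^2A\int g^3/A$, we also obtain $t\le C$.

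\emph{Step 2: decay in space.} The function $B=A*g^2$ is a mixture with $B(0)\le C$, and it tends to zero at infinity. Put $B_*(\rho)=\max_{|x|=\rho}B$, which is continuous and non-increasing.

Because $A=\cK F$ with $F\ge0$, we have $A(x+\sigma e_1)\le\e^{|\sigma|}A(x)$. Thus $A^\pm$ is bounded pointwise by a constant times its integral over a unit segment in the direction $R_{\pm\pi/3}e_1$. These two directions are transversal, so Fubini's theorem gives
\begin{equation}\label{locF}
\int_{|x'-x|<1}F(x')\dd x'\le CB_*(|x|)^2+C\e^{-|x|}.
\end{equation}
Now $B$ is the convolution of $F$ with a kernel bounded by $C\e^{-|x|}$. Hence
\begin{equation}\label{rec}
B(x)\le C\int\e^{-|x-x'|}\big(B_*(|x'|)^2+\e^{-|x'|}\big)\dd x' .
\end{equation}
Together with \eqref{ray}, this gives
\[
B_*(\rho)\le CB_*(\rho-\sqrt\rho)^2+o(1)\le CB_*(\rho)^2+o(1)\qquad\text{as }\rho\to\infty .
\]
By the continuity argument, $B_*(\rho)\to0$ uniformly. For any $\delta>0$ we may therefore replace $B_*^2$ in \eqref{rec} by $\delta B_*+C_\delta\e^{-|x'|}$. Multiply by $\min\{\e^{|x|/2},n\}$, take the supremum, absorb the term in $\delta$, and let $n\to\infty$. We obtain $B_*(\rho)\le C\e^{-\rho/2}$. By \eqref{locF}, $\int(1+|x|)F\le C$.

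\emph{Step 3: decay in frequency.} The function $\Psi=\hat F=(1+p^2)a$ is a mixture. By Step 2 it is uniformly bounded and uniformly Lipschitz, and it tends to zero at infinity. It satisfies
\[
\Psi(p_1,y)=\frac2{\sqrt3}\iint\frac{\Psi(p_2,y+\beta_2)\Psi(p_3,y-\beta_3)}{(1+p_2^2)(1+p_3^2)}\dd p_2\dd p_3+t\hat g(p_1,y).
\]
For fixed $n$ let $\Psi_n(\rho)=\sup\{\Psi(p,y):|p|\le n,\ |y|\ge\rho\}$. If all $|p_i|\le n$, then $|\beta_2|,|\beta_3|\le3n$. Hence
\[
\Psi_n(\rho)\le C\Psi_n(\rho-3n)^2+C/n+o(1)\qquad\text{as }\rho\to\infty,
\]
with $C$ independent of $n$. Apply \eqref{ray} with $\lambda=\rho/(\rho-3n)$, and use the Lipschitz bound to return from $\lambda p$ to $p$. This gives $\Psi_n(\rho-3n)\le\Psi_n(\rho)+Cn^2/\rho$. By the continuity argument, for each large $n$ there is $\rho_n$ with $\Psi_n(\rho_n)\le C/n$.

\emph{Step 4: compactness.} Write $a=a'+a''$, where $a'$ is the restriction of $a$ to $\{|p|\le n,\ |y|\le\rho_n\}$. By the Arzel\`a--Ascoli theorem, $a'$ ranges over a precompact subset of $\cH$. By Step 3, $\int\sup_y|a''|\dd p\le C/n$. Minkowski's inequality in \eqref{Qeps}, at $\eps=0$, then shows that $\cQ(a'',\cdot)$ has norm $O(1/n)$. Now
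\[
a=\cQ(a',a')+\cQ(a'',a+a')+t\,\widehat{\cK g},\qquad\|a'\|\le\|a\| .
\]
One large value of $n$ shows that $\|a\|\le C$. For every large $n$, therefore, $a$ is within $O(1/n)$ of a fixed precompact set. Thus $\Sigma$ is totally bounded. It is also closed.
\end{proof}

\subsection{Isolation from Other Solutions}\label{ss:open}

The cone $\cC$ has empty interior, so we must show that solutions outside it cannot accumulate on $\Sigma$. Step~3 below follows an idea from Dancer's work on demi-interior points of cones \cite{Dancer}.

\begin{lem}\label{lem:open}
Every solution $(t,A)\in[0,\infty)\times\cH$ of $A=\cF_t(A)$ that is close enough to $\Sigma$ belongs to $\Sigma$.
\end{lem}

\begin{proof}
By compactness it suffices to work near one point $(t_0,A_0)\in\Sigma$. If $A_0=0$ then $t_0=0$. Nearby solutions are then limits of the iterates $\cF_t^n(0)\in\cC$, by the contraction principle. So suppose that $A_0\ne0$.

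\emph{Step 1: nearby solutions are real.} A solution $A=A_e+\ii A_o$ satisfies $A_o=2\cQ(A_e,A_o)$. Since $\cQ(A_0,\cdot)$ is compact, it suffices to show that $\phi=2\cQ(A_0,\phi)$ has no nonzero solution in $\cH_o$.

Put $\vartheta=\phi/A_0$ and $W=A_0A_0^+A_0^-$. The weight $W$ is invariant under $R_{\pi/3}$, and $\vartheta(-x)=-\vartheta(x)$. Hence
\[
I:=\int W\vartheta\vartheta^+=\int W\vartheta\vartheta^-=-\int W\vartheta^+\vartheta^- ,
\]
where the integrals converge by \eqref{picone}. Expanding $\int W(\vartheta-\vartheta^+-\vartheta^-)^2\ge0$ gives $2I\le\int W\vartheta^2$. On the other hand, the equation for $\phi$ and \eqref{picone} give
\[
2I=\int\phi^2+(\partial_{x_1}\phi)^2\ge\int W\vartheta^2+\int A_0^2(\partial_{x_1}\vartheta)^2 .
\]
So $\vartheta$ is independent of $x_1$. As it is odd in $x_1$, it vanishes.

\emph{Step 2: the cone $\cC-[0,\infty)A_0$ is dense in $\cH_e$.} We first show that $A_0$ has a representing measure whose support has an interior point. Let $\Gamma^\pm$ and $\Gamma^*$ be the matrices of $g_\Gamma^\pm$ and of $g_\Gamma(x_1,-x_2)$. Put $H_\tau\Gamma=(\Gamma^{-1}+4\tau e_1e_1^T)^{-1}$, the matrix of the Gaussian $\e^{\tau\partial_{x_1}^2}g_\Gamma$.

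Take a representing measure that is invariant under $\Gamma\mapsto\Gamma^*$. Substituting it into $A_0=\cF_{t_0}(A_0)$ gives a new one. The new support contains $H_\tau(\Gamma_1^++\Gamma_2^-)$ for all $\tau\ge0$ and all $\Gamma_1,\Gamma_2$ in the old support. Taking $\Gamma_2=\Gamma_1^*$, we see that it contains a curve $H_\tau\Gamma_0$ with $\Gamma_0$ diagonal. After a second substitution the support contains
\[
H_{\tau_1}\big((H_{\tau_2}\Gamma_0)^++(H_{\tau_3}\Gamma_0)^-\big),\qquad\tau_1,\tau_2,\tau_3\ge0 .
\]
At $\tau_1=\tau_2=\tau_3=0$, the three partial derivatives are nonzero multiples of $ee^T$ for $e=e_1,R_{\pi/3}e_1,R_{-\pi/3}e_1$. These are linearly independent, so the support has an interior point.

Suppose that the cone is not dense. Then some nonzero functional $\psi^*$ on $\cH_e$ satisfies $\psi^*\ge0$ on $\cC$ and $\psi^*(A_0)=0$. The function $\Gamma\mapsto\psi^*(g_\Gamma+g_{\Gamma^*})$ is non-negative and real-analytic. The integral representing $A_0$ converges in $\cH$, by monotone convergence of the Fourier transforms. Hence this function vanishes on the support of the measure, and therefore everywhere. But the Gaussians with diagonal $\Gamma$ span a dense subspace of $\cH_e$, so $\psi^*=0$, a contradiction.

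\emph{Step 3: nearby real solutions lie in $\cC$.} The operator $T=2\cQ(A_0,\cdot)$ is compact. By Step 2 there is $\lambda>0$ such that, for each unit vector $v\in\cH_e$, some $c\in\cC$ satisfies $\|Tv-c+\lambda A_0\|\le1/4$.

Let $(t,A)$ be a real solution with $d=\operatorname{dist}(A,\cC)>0$. Write $A=A'+dv$ with $A'\in\cC$ and $\|v\|=1$. As $(t,A)\to(t_0,A_0)$ we have $d\to0$ and $\cF_t(A')\to A_0$. Therefore
\[
A=\cF_t(A')+d\,Tv+o(d)=(1-\lambda d)\cF_t(A')+dc+d\,(Tv-c+\lambda A_0)+o(d).
\]
The first two terms on the right lie in $\cC$. Thus $d\le d/4+o(d)$, which is impossible near $(t_0,A_0)$.
\end{proof}

\subsection{The Index and Persistence}\label{ss:index}

We use Nussbaum's fixed point index \cite{Nussbaum} for strict set contractions. It is defined on bounded open sets with no fixed points on the boundary, and it is additive. It is invariant under homotopies of such maps, also when the domain varies. It equals one at the fixed point of a contraction, and it vanishes if there is no fixed point. A map is a strict set contraction if its domain is covered by finitely many balls, on each of which it is a compact map plus a contraction. By Lemma~\ref{lem:Q}, $\cF_t$ has this form on the $\rho$-neighbourhood of any compact set, for small $\rho$.

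By Lemmas~\ref{lem:cpt} and \ref{lem:open}, a small neighbourhood of $\Sigma$ in $[0,\infty)\times\cH$ contains no other solutions in its closure. Its slices are empty for large $t$, so the index of the slice at $t=0$ is zero. The trivial solution is isolated and has index one. Hence the compact set
\[
\cS=\{A\in\cC\setminus\{0\}:\ A=\cQ(A,A)\}
\]
has index $-1$. In particular it is not empty.

Fix a small $\rho>0$, and let $\mathcal{O}$ be the $\rho$-neighbourhood of $\cS$. For $\sigma\in[0,1]$ consider
\[
a=(1-\sigma)\cQ(a,a)+\sigma\big(\cQ_\eps(a,a)+\mathcal{E}(a)\big).
\]
By Lemma~\ref{lem:Q}, for small $\eps$ this is a homotopy of strict set contractions on $\overline{\mathcal{O}}$. We claim that it has no solution on $\partial\mathcal{O}$ for small $\eps$.

Otherwise there are $\eps_n\to0$, $\sigma_n\in[0,1]$ and solutions $a_n=a_0+\phi_n\in\partial\mathcal{O}$, with $a_0\in\cS$ and $\|\phi_n\|\to\rho$. With $\cQ^n=(1-\sigma_n)\cQ+\sigma_n\cQ_{\eps_n}$, Lemma~\ref{lem:Q} gives
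\[
\phi_n=2\cQ(a_0,\phi_n)+\cQ^n(\phi_n,\phi_n)+o(1).
\]
Along a subsequence the first term converges to some $d$, with $\|d\|\le2\rho$. Let $\phi$ be the solution of $\phi=d+\cQ(\phi,\phi)$ with $\|\phi\|\le3\rho$. Since $\cQ^n(\phi,\phi)\to\cQ(\phi,\phi)$, we obtain
\[
\|\phi_n-\phi\|\le C\rho\|\phi_n-\phi\|+o(1).
\]
So $a_n$ converges to a solution of $a=\cQ(a,a)$ on $\partial\mathcal{O}$. This contradicts Lemma~\ref{lem:open}, and proves the claim.

The index at $\sigma=1$ is therefore $-1$, and \eqref{zhex} has a solution in $\mathcal{O}$ for all small $\eps$. Since $\rho$ is arbitrary, there are solutions with $\|a-\hat A_\mu\|\to0$ for some $A_\mu\in\cS$. By Lemma~\ref{lem:red}, $\bu=\mathbf{U}(w)$ is a localised solution of \eqref{main}. It satisfies $\sup|\bu|=O(\eps^{3/2})$ and $\|\bu-wU_0\|_{L^2(\R^2)}=O(\eps^2)$.

As $\eps\to0$, the coordinates $(p,y)$ converge in $C^1_{\mathrm{loc}}$ to the Cartesian coordinates $(\xi-e_1)/\eps$. Since $\cS$ is compact, Plancherel's theorem gives \eqref{patch}, and shows that the leading term has norm of order $\eps$. In particular, the $L^2$ mass of $\hat\bu$ concentrates at the $m$ points $R_{2\pi j/m}e_1$. A further symmetry would imply invariance under a rotation by an angle in $[2\pi/(3m),\pi/m]$, which this concentration excludes. Theorem~\ref{thm:patch} is proved.\qed

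\section{Discussion}\label{sec:disc}

We have shown that localised dihedral patterns emerge from a Turing instability as exact solutions of general two-component systems. The rings found in \cite{HBL} have exact counterparts, with the same Ginzburg--Landau profile, when the order of symmetry grows as $\mu\to0$. At fixed order the Galerkin rings do not persist, and the exact solutions that we find are patches created by the hexagonal resonance.

There are heuristic reasons to expect the profile \eqref{profile} to fail at both ends of \eqref{window}. The modes $m$, $-m$ and $0$ resonate at $r=2m/\sqrt3$. When $\gamma\ne0$, the tail of the ring is negligible there only if $\eps m$ exceeds a multiple of $|\log\eps|$. At $m\sim\eps^{-3/2}$, the ring is as thin as the Airy layer around $r=m$, and a fourth-order equation should replace the Ginzburg--Landau equation. We have not proved the existence of rings outside \eqref{window}.

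Several questions remain for fixed $m$. When $m$ is odd, Theorem~\ref{thm:nogo} leaves open the profiles of modulus one with infinitely many modes. It also says nothing about solutions with sharp angular layers, for which \eqref{far} would not hold uniformly. Theorem~\ref{thm:patch} gives exact $m$-fold symmetry only for multiples of six. Finally, we do not know whether $\cS$ is a single non-degenerate solution of \eqref{hex}. If it is, the patches would form a locally unique branch, and $A_\mu$ in \eqref{patch} would not depend on $\mu$.

\begin{thebibliography}{99}

\bibitem{BGW15} J.~B. van den Berg, C.~M. Groothedde and J.~F. Williams. Rigorous computation of a radially symmetric localized solution in a Ginzburg--Landau problem. \emph{SIAM J. Appl. Dyn. Syst.} 14 (2015).

\bibitem{BC} D.~Blanco and M.~Cadiot. Proving symmetry of localized solutions and application to dihedral patterns in the planar Swift--Hohenberg PDE. \emph{SIAM J. Appl. Dyn. Syst.} 25 (2026), 1759--1807.

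\bibitem{review} J.~J. Bramburger, D.~J. Hill and D.~J.~B. Lloyd. Localized patterns. arXiv:2404.14987.

\bibitem{BGW} B.~Buffoni, M.~D. Groves and E.~Wahl\'en. A variational reduction and the existence of a fully localised solitary wave for the three-dimensional water-wave problem with weak surface tension. \emph{Arch. Ration. Mech. Anal.} 228 (2018).

\bibitem{CLN} M.~Cadiot, J.-P. Lessard and J.-C. Nave. Stationary non-radial localized patterns in the planar Swift--Hohenberg PDE: constructive proofs of existence. \emph{J. Differential Equations} 414 (2025), 555--608.

\bibitem{Dancer} E.~N. Dancer. Multiple fixed points of positive mappings. \emph{J. Reine Angew. Math.} 371 (1986).

\bibitem{Hill} D.~J. Hill. The role of spatial dimension in the emergence of localised radial patterns from a Turing instability. arXiv:2405.16927.

\bibitem{HBLspots} D.~J. Hill, J.~J. Bramburger and D.~J.~B. Lloyd. Approximate localised dihedral patterns near a Turing instability. \emph{Nonlinearity} 36 (2023).

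\bibitem{HBL} D.~J. Hill, J.~J. Bramburger and D.~J.~B. Lloyd. Dihedral rings of patterns emerging from a Turing bifurcation. \emph{Nonlinearity} 37 (2024); arXiv:2210.13122.

\bibitem{HL} D.~J. Hill and D.~J.~B. Lloyd. Radial amplitude equations for fully localized planar patterns. \emph{SIAM J. Appl. Math.} 84 (2024).

\bibitem{Hoyle} R.~Hoyle. \emph{Pattern Formation: An Introduction to Methods}. Cambridge University Press, 2006.

\bibitem{LW} E.~Lenzmann and T.~Weth. Symmetry breaking for ground states of biharmonic NLS via Fourier extension estimates. arXiv:2110.10782.

\bibitem{LS} D.~J.~B. Lloyd and B.~Sandstede. Localized radial solutions of the Swift--Hohenberg equation. \emph{Nonlinearity} 22 (2009).

\bibitem{LSAC} D.~J.~B. Lloyd, B.~Sandstede, D.~Avitabile and A.~R. Champneys. Localized hexagon patterns of the planar Swift--Hohenberg equation. \emph{SIAM J. Appl. Dyn. Syst.} 7 (2008).

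\bibitem{MS} S.~G. McCalla and B.~Sandstede. Spots in the Swift--Hohenberg equation. \emph{SIAM J. Appl. Dyn. Syst.} 12 (2013).

\bibitem{Nussbaum} R.~D. Nussbaum. The fixed point index for local condensing maps. \emph{Ann. Mat. Pura Appl.} 89 (1971).

\bibitem{Olver} F.~W.~J. Olver. \emph{Asymptotics and Special Functions}. Academic Press, 1974.

\bibitem{Scheel} A.~Scheel. Radially symmetric patterns of reaction-diffusion systems. \emph{Mem. Amer. Math. Soc.} 165 (2003).

\bibitem{VKU} N.~Verschueren, E.~Knobloch and H.~Uecker. Localized and extended patterns in the cubic-quintic Swift--Hohenberg equation on a disk. arXiv:2104.05852.

\bibitem{XWX} K.~Xie, J.~Wu and X.~Xie. Growth and coexistence of localized hexagonal patches in the planar Swift--Hohenberg equation. arXiv:2612.04282.

\end{thebibliography}

\end{document}
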